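\documentclass[a4paper,10pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\To}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\otL}{\otimes^{\mathbf L}}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
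\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\pl}{\partial}
\newcommand{\ep}{\varepsilon}

\title{The HKR decomposition for singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Lowen proved that a projective hypersurface is smooth if and only if its second Hochschild cohomology group has the classical HKR decomposition. We determine what this condition says about the singularities of an arbitrary projective variety in characteristic zero: a reduced singularity occurs, up to a smooth factor, on a variety satisfying it if and only if the singularity is defined over the algebraic numbers. The variety can moreover be chosen with finite dimensional total Hochschild cohomology. Finite dimensionality alone imposes no restriction, so Happel's question for projective schemes has a negative answer for every type of singularity. Finally, all toric and all simple singularities occur on projective varieties for which the HKR decomposition holds in every degree.
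\end{abstract}

\maketitle

\section{Introduction}

Hochschild cohomology is related both to deformations and to smoothness. The first relation goes back to Gerstenhaber. It was carried over to schemes by Gerstenhaber and Schack \cite{GS}, and to their categories of sheaves by Lowen and Van den Bergh \cite{LV}. The second relation starts with the theorem of Hochschild, Kostant and Rosenberg (HKR), which expresses the Hochschild cohomology of a smooth algebra in terms of polyvector fields, and thus shows that it vanishes in large degrees. For finite dimensional algebras, Happel \cite{Ha} asked whether such vanishing forces finite global dimension. This fails for noncommutative algebras \cite{BGMS}. In the commutative case it holds in great generality: by Avramov and Iyengar \cite{AI}, a commutative algebra essentially of finite type over a field is smooth if its Hochschild cohomology vanishes in large degrees. The present paper is about the corresponding problem for projective schemes.

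Throughout, $k$ denotes an algebraically closed field of characteristic zero, and schemes are separated and of finite type over $k$ unless another base is mentioned. For a scheme $X$ with diagonal $\Delta$, put $\HH_X=\mathbf L\Delta^*\Delta_*\mc O_X$ and $HH^i(X,\mc F)=\Ext^i_X(\HH_X,\mc F)$, and write $HH^i(X)$ when $\mc F=\mc O_X$. Buchweitz and Flenner \cite{BF} proved that $\HH_X\cong\bigoplus_q\wedge^q\LL_X[q]$, where $\wedge^q\LL_X$ is the derived exterior power of the cotangent complex. This gives the Hodge decomposition
\begin{equation}\label{eq:BF}
HH^i(X,\mc F)\cong\bigoplus_{p+q=i}\Ext^p_X(\wedge^q\LL_X,\mc F).
\end{equation}
Let $\mc T^q_X=\sHom(\Omega^q_X,\mc O_X)$ be the sheaf of alternating $q$-derivations; this is how we understand $\wedge^q\mc T_X$ on a singular scheme. The edge maps of the local-to-global spectral sequences define
\begin{equation}\label{eq:HKR}
\bigoplus_{p+q=i}H^p(X,\mc T^q_X)\To HH^i(X).
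\end{equation}
We say that \emph{HKR holds in degree $i$} if \eqref{eq:HKR} is bijective. This is always so for $i\le 1$. For $i=2$ the components with $q=0,2$ are bijective, and the remaining one is the inclusion $H^1(X,\mc T^1_X)\subseteq\Ext^1_X(\LL_X,\mc O_X)$. Hence HKR holds in degree $2$ if and only if every first order deformation of $X$ is locally trivial.

Liu and Lowen \cite[\S4.4]{LL} proved the following converse of the HKR theorem. For a hypersurface $X\subset\PP^n$, smoothness is equivalent to HKR in all degrees, and also to HKR in degree $2$. In view of this and of \cite{AI}, one would like to know what each of the following conditions implies for the singularities of a general projective scheme:
\begin{itemize}
\item $HH^\bullet(X)=\bigoplus_iHH^i(X)$ is finite dimensional;
\item HKR holds in degree $2$;
\item HKR holds in all degrees.
\end{itemize}
The left hand side of \eqref{eq:HKR} vanishes for $i\gg0$, so the first condition says that HKR holds in all large degrees.

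By a \emph{singularity} we mean a pair $(Z,z)$ of a scheme and a closed point, taken up to the equivalence relation generated by smooth pointed morphisms, as in \cite{Va}. It \emph{occurs} on $X$ if it is equivalent to some $(X,x)$. It is \emph{reduced} if $\mc O_{Z,z}$ is reduced, and \emph{arithmetic} if it occurs on $Z_0\ot_{\Qb}k$ for a scheme $Z_0$ of finite type over $\Qb$. Our main theorem settles the first condition for all singularities, and the second for all reduced ones.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every singularity occurs on a projective scheme $X$ such that $HH^\bullet(X)$ is finite dimensional.
\item For a reduced singularity, the following are equivalent:
\begin{enumerate}
\item it is arithmetic;
\item it occurs on a projective scheme for which HKR holds in degree $2$;
\item it occurs on a reduced projective scheme $X$ for which HKR holds in degree $2$ and $HH^\bullet(X)$ is finite dimensional.
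\end{enumerate}
\end{enumerate}
\end{theorem}

If the singularity is a point of an integral scheme (integral over $\Qb$, in part (2)), then our $X$ is integral. We do not claim that $X$ is normal when the given singularity is.

The third condition does not imply smoothness either. For it we obtain large classes of examples, but no classification.

\begin{theorem}\label{thm:all}
Each of the following singularities occurs on a reduced projective scheme for which HKR holds in all degrees:
\begin{enumerate}
\item any point of an affine toric variety, normal or not;
\item an isolated singularity $G(y_1,\dots,y_n)=0$, $n\ge2$, where $G$ is homogeneous of degree $d$ for some positive weights, and its Jacobian algebra vanishes in degrees $d,2d,3d,\dots$.
\end{enumerate}
\end{theorem}

The second class contains the simple singularities. It yields a normal threefold which is a divisor in a smooth fourfold and has $A_1$ singularities along a curve (Example \ref{ex:quadric}). So the ambient space $\PP^n$ is essential in the theorem of Liu and Lowen.

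All our schemes are built from fibre bundles over a power of an elliptic curve, associated with a torus action and a non-torsion line bundle of degree zero. This twist discards all cohomology of nonzero weight. The idea is due to Corti\~nas, Haesemeyer and Weibel \cite[\S5]{CHW}, who used it to produce a nonreduced $K$-regular curve. It was applied to cusps in \cite{HW}, and by Satriano and Shen \cite{SS} to $\Gm$-varieties such as cones over smooth varieties and certain finite quotients. These are the closest earlier results known to us. They concern $K$-regularity, which for projective varieties is a condition on the Hodge components of Hochschild homology \cite{Sh}.

A general singularity has no torus action, so the main task is to find the fibre. In \S\ref{sec:weights} we estimate the weights of the Hochschild homology of Rees algebras. In \S\ref{sec:W} we turn a resolution of a projective scheme $Z$ into a projective $\Gm$-scheme covered by an affine cone and by spectra of Rees algebras. The construction is close to W\l odarczyk's birational cobordisms \cite{Wl}, and the comparison of weight zero parts across a stratum is in the spirit of Teleman \cite{Te}. Part (1) of Theorem \ref{thm:main} follows in \S\ref{subsec:finite}. For part (2), proved in \S\ref{subsec:rigid} and \S\ref{subsec:proof}, we construct a smooth family over this scheme whose fibres remember its equations. A single fibre then suffices to fix their coefficients. Here we use von Staudt's constructions, as in Mn\"ev's universality theorem and its application by Vakil \cite{Va}; see \cite{Pa} for an earlier characterization of varieties over $\Qb$ by rigidity. Theorem \ref{thm:all} is proved in \S\ref{subsec:examples}.

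\section{Weights in the Hochschild (co)homology of graded algebras}\label{sec:weights}

This section is purely algebraic. Algebras are commutative and finitely generated over $k$, and modules are regarded as symmetric bimodules. We write $R^e=R\ot_kR$, so that $HH_n(R,M)=\Tor_n^{R^e}(R,M)$. The degree in a graded module is called the \emph{weight}, and is written as a subscript.

\begin{lemma}\label{lem:positive}
Let $A=\bigoplus_{m\ge0}A_m$ be a graded algebra with $A_0$ smooth, and let $N,N'$ be graded $A^e$-modules whose weights are bounded below. For $n\gg0$ we have $\Tor_n^{A^e}(N',N)_m=0$ for all $m\le0$.
\end{lemma}

\begin{proof}
The ring $(A^e)_0=A_0\ot_kA_0$ has finite global dimension, say $g$. Suppose that $N'$ has weights $\ge a$ and $N$ has weights $\ge b$. Resolve $N'$ by modules $A^e\ot_{(A^e)_0}Q$, where $Q$ is a graded projective $(A^e)_0$-module with weights $\ge a$. The first $g+1$ terms can be chosen so that their weight $a$ parts form a complete projective resolution of $N'_a$. The next syzygy then has weights $\ge a+1$. Repeating this, we obtain a projective resolution whose $n$-th term has weights $\ge a+\lfloor n/(g+1)\rfloor$. Hence $\Tor_n^{A^e}(N',N)$ has weights $\ge a+b+\lfloor n/(g+1)\rfloor$.
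\end{proof}

\begin{lemma}\label{lem:rees}
Let $I$ be an ideal of an algebra $B$ such that $B/I$ is smooth. Grade
\[
R=B[t,It^{-1}]\subseteq B[t,t^{-1}]
\]
by giving $B$ weight $0$ and $t$ weight $-1$. For a finitely generated graded $R$-module $M$, the localization map
\[
HH_n(R,M)_0\To\bigl(HH_n(R,M)[t^{-1}]\bigr)_0
\]
is bijective for $n\gg0$.
\end{lemma}

\begin{proof}
The algebra $A=R/tR=\bigoplus_{m\ge0}I^m/I^{m+1}$ satisfies the hypothesis of Lemma \ref{lem:positive}. For a finitely generated graded $A$-module $N$ we have
\[
R\otL_{R^e}N\cong(R\otL_{R^e}A^e)\otL_{A^e}N\cong(A\otL_RA)\otL_{A^e}N.
\]
As $t$ is a nonzerodivisor, $A\otL_RA$ has two homology modules, both isomorphic to $A$ up to a shift of weights. By Lemma \ref{lem:positive}, for $n\gg0$,
\begin{equation}\label{eq:torsion}
HH_n(R,N)_m=0\quad\text{for all }m\le0.
\end{equation}

Apply \eqref{eq:torsion} to the kernel and the cokernel of $t\colon M\to M$, and use the long exact sequences belonging to $M\twoheadrightarrow tM\hookrightarrow M$. We find that for $n\gg0$ the maps
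\[
t\colon HH_n(R,M)_m\To HH_n(R,M)_{m-1},\qquad m\le0,
\]
are all bijective. The weight zero part of the localization is the colimit of these maps.
\end{proof}

For two special classes of algebras, the weight zero part can be controlled in every degree.

\begin{lemma}\label{lem:special}
In each of the following cases, $\Ext^j_A(\wedge^q\LL_A,A)_0=0$ for all $j\ge1$ and $q\ge0$.
\begin{enumerate}
\item $A=k[\Lambda]$ with its $\mathbb Z^n$-grading, where $\Lambda\subseteq\mathbb Z^n$ is a finitely generated submonoid which generates $\mathbb Z^n$ as a group.
\item $A=k[y_1,\dots,y_n]/(G)$, with $G$ as in Theorem \ref{thm:all}(2).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use homogeneous cochains, as in \cite{AS}. Put $A'=k[\mathbb Z^n]$, and denote monomials by $\chi^\lambda$. A Hochschild cochain $A^{\ot i}\to A'$ of weight zero sends $\chi^{\lambda_1}\ot\dots\ot\chi^{\lambda_i}$ to a multiple of $\chi^{\lambda_1+\dots+\lambda_i}$, so it takes values in $A$. Therefore
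\[
HH^i(A,A)\To HH^i(A,A')=HH^i(A,A)\ot_AA'
\]
is bijective in weight zero. Since $A'$ is smooth, this map kills the Hodge components $\Ext^j_A(\wedge^q\LL_A,A)$ with $j\ge1$.

(2) Let $w_i$ be the weight of $y_i$ and let $J=k[y_1,\dots,y_n]/(\pl G/\pl y_1,\dots,\pl G/\pl y_n)$. As recalled in \cite[\S3]{LL}, $\mathbf R\Hom_A(\wedge^q\LL_A,A)$ is the truncated Koszul complex with $j$-th term
\[
\wedge^{q-j}(A\mf e_1\oplus\dots\oplus A\mf e_n)\,\mf s^j,\qquad0\le j\le q,
\]
and differential $\mf e_i\mapsto(\pl G/\pl y_i)\mf s$. Here $\mf e_i$ has weight $-w_i$ and $\mf s$ has weight $-d$. For $j\ge1$ its $j$-th cohomology is $H_{q-j}\,\mf s^j$, where $H_l$ is the Koszul homology of the partial derivatives on $A$. These form a regular sequence in $k[y_1,\dots,y_n]$, so $H_l=\Tor_l^{k[y_1,\dots,y_n]}(J,A)$. By Euler's formula $G$ acts as zero on $J$. Hence $H_0=J$, the module $H_1\cong J$ is generated by the weight zero cycle $\sum w_iy_i\mf e_i$, and $H_l=0$ for $l\ge2$. Thus the weight zero part of $H_{q-j}\,\mf s^j$ is either $0$ or $J_{jd}$, which vanishes by assumption.
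\end{proof}

\section{A torus action associated to a resolution}\label{sec:W}

Let $T$ be a torus. By a \emph{projective $T$-scheme} we mean an invariant closed subscheme $W$ of the projective space of a representation of $T$. The blow-up of such a scheme along an invariant subscheme is again one. For an equivariant coherent sheaf $\mc F$ on $W$, let $\mc H_n(\mc F)$ be the $n$-th homology sheaf of $\HH_W\otL\mc F$. It is equivariant and coherent. On an invariant affine open set $\Spec R$ on which $\mc F$ corresponds to $M$, it is given by the graded module $HH_n(R,M)$.

In this section $T=\Gm$. Let $Z$ be a nonempty projective scheme. There is a sequence
\begin{equation}\label{eq:resolution}
Z=Z_0\longleftarrow Z_1\longleftarrow\dots\longleftarrow Z_r=\varnothing
\end{equation}
in which $Z_{i+1}$ is the blow-up of $Z_i$ along a smooth closed subscheme $C_i$. Indeed, $Z_{\mathrm{red}}$ can be resolved by successively blowing up smooth closed subschemes \cite{Hi}, \cite{BM}. For a reduced centre, the reduction of the blow-up is the blow-up of the reduction. Using the same centres on $Z$ we therefore reach a scheme with smooth reduction. Blowing up this reduction, whose ideal is nilpotent, gives the empty scheme.

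We construct projective $\Gm$-schemes $W_i\supseteq Z_i$ such that $Z_i$ is the zero section of a line bundle $N_i$ which is open in $W_i$. The action on $N_i$ will be the scaling for which a linear fibre coordinate $t$ has weight $-1$. We put $U_i=W_i\setminus Z_i$.

Let $A$ be the homogeneous coordinate ring of $Z$ in some projective embedding, and let $W_0=\Proj A[x]$ be the projective cone. Then $Z_0=\{x=0\}$, the set $U_0=\Spec A$ is the affine cone with its usual grading, and $N_0$ is the complement of the vertex.

Given $W_i$, let $W_{i+1}$ be its blow-up along $C_i\subseteq Z_i$. Locally on $Z_i$ we can write $Z_i=\Spec B$, $C_i=\Spec B/I$ and $N_i=\Spec B[t]$. The blow-up of the ideal $(I,t)$ has the charts
\[
\Spec B[t,It^{-1}]\qquad\text{and}\qquad\Spec B[I/a][t/a],\quad a\in I.
\]
The charts of the second kind form a line bundle $N_{i+1}$ over $Z_{i+1}$, with fibre coordinates $t/a$. Those of the first kind form a scheme $V_i$, affine over $Z_i$, which is the complement of $Z_{i+1}$ in the blow-up of $N_i$. Consequently
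\begin{equation}\label{eq:cover}
U_{i+1}=U_i\cup V_i,\qquad U_i\cap V_i=V_i\cap\{t\ne0\}.
\end{equation}

Put $W(Z)=W_r$. Since $Z_r$ is empty, $W(Z)=U_r$. The connected open set $U_0$ is dense in $W(Z)$. If $Z$ is reduced or integral, then so is $W(Z)$. If $Z$ is defined over $\Qb$, the whole construction can be made over $\Qb$.

\begin{proposition}\label{prop:weightzero}
Let $\mc F$ be an equivariant coherent sheaf on $W=W(Z)$. For $n\gg0$ we have $H^\bullet(W,\mc H_n(\mc F))_0=0$.
\end{proposition}

\begin{proof}
Write $\mc H_n=\mc H_n(\mc F)$. Since $U_0=\Spec A$ with $A_0=k$, Lemma \ref{lem:positive} gives $H^\bullet(U_0,\mc H_n)_0=0$ for $n\gg0$.

Choose a finite affine covering of $Z_i$ on which $N_i$ is trivial. Its preimages are affine coverings of $V_i$ and of $U_i\cap V_i$. By Lemma \ref{lem:rees}, applied to each of the finitely many intersections, the two \v Cech complexes of $\mc H_n$ have the same weight zero part for $n\gg0$. So $H^\bullet(V_i,\mc H_n)_0\to H^\bullet(U_i\cap V_i,\mc H_n)_0$ is bijective. The Mayer--Vietoris sequence for \eqref{eq:cover} now gives $H^\bullet(U_{i+1},\mc H_n)_0\cong H^\bullet(U_i,\mc H_n)_0$, and we conclude by induction on $i$.
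\end{proof}

\section{Hochschild cohomology of singular projective schemes}

In \S\ref{subsec:twist} we recall the twisting construction, which converts the vanishing of weight zero cohomology into the vanishing of all cohomology. We apply it to $W(Z)$ in \S\ref{subsec:finite}. In \S\ref{subsec:rigid} we modify the resulting scheme so that its deformations become locally trivial. The proof of the main theorem is completed in \S\ref{subsec:proof}, and \S\ref{subsec:examples} deals with HKR in all degrees.

\subsection{Twisting by a non-torsion line bundle}\label{subsec:twist}

Fix an elliptic curve $E$ and a line bundle $\mc L$ on $E$ of degree zero and infinite order. For $m\ne0$ we have $H^\bullet(E,\mc L^m)=0$. Let $T=\Gm^n$. For $m\in\mathbb Z^n$ put $\mc L^m=\mc L^{m_1}\boxtimes\dots\boxtimes\mc L^{m_n}$. By the K\"unneth formula this line bundle on $E^n$ has no cohomology unless $m=0$.

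These line bundles define a $T$-torsor on $E^n$. For a projective $T$-scheme $W$, let
\[
\rho\colon W^\sharp\To E^n
\]
be the associated Zariski locally trivial bundle with fibre $W$. It is closed in a projective bundle, so $W^\sharp$ is projective. An equivariant coherent sheaf $\mc F$ on $W$ gives a coherent sheaf $\mc F^\sharp$ on $W^\sharp$. With the appropriate choice of sign for the torsor,
\begin{equation}\label{eq:direct}
R^j\rho_*\mc F^\sharp\cong\bigoplus_mH^j(W,\mc F)_m\ot_k\mc L^m.
\end{equation}
The Leray spectral sequence therefore gives:

\begin{lemma}\label{lem:acyclic}
If $H^\bullet(W,\mc F)_0=0$, then $H^\bullet(W^\sharp,\mc F^\sharp)=0$.
\end{lemma}

Let $X=W^\sharp$. Since $\Omega^1_{E^n}$ is trivial, $\wedge^q\LL_X$ has a finite filtration with quotients
\begin{equation}\label{eq:filtration}
\bigl(\wedge^{q-a}\LL_{X/E^n}\bigr)^{\oplus\binom na},\qquad0\le a\le n.
\end{equation}
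It splits over every open set of $E^n$ on which the torsor is trivial. Put $\HH_{X/E^n}=\bigoplus_q\wedge^q\LL_{X/E^n}[q]$. By flat base change, the $j$-th homology sheaf of $\HH_{X/E^n}\otL\mc F^\sharp$ is $\mc H_j(\mc F)^\sharp$, and
\begin{equation}\label{eq:ext}
\sExt^j(\wedge^q\LL_{X/E^n},\mc O_X)\cong\sExt^j(\wedge^q\LL_W,\mc O_W)^\sharp.
\end{equation}

\subsection{Finite dimensional Hochschild cohomology}\label{subsec:finite}

\begin{theorem}\label{thm:finite}
Let $Z$ be a nonempty projective scheme, $W=W(Z)$ and $X=W^\sharp$.
\begin{enumerate}
\item $X$ has dimension $\dim Z+2$, and has an open subscheme which is smooth and surjective over $Z$.
\item $HH^\bullet(X,\mc F^\sharp)$ is finite dimensional for every equivariant coherent sheaf $\mc F$ on $W$. In particular, $HH^\bullet(X)$ is finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\dim W=\dim Z+1$. The complement of the vertex in $U_0$ is a $\Gm$-torsor over $Z$. Its twist is open in $X$ and is a $\Gm$-torsor over $Z\times E$.

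(2) By \eqref{eq:BF} and \eqref{eq:filtration}, it suffices to show that $\Ext^\bullet_X(\HH_{X/E},\mc F^\sharp)$ is finite dimensional. Let $\omega^\bullet_X$ be the dualizing complex and $\mc D=\mathbf R\sHom(\mc F^\sharp,\omega^\bullet_X)$. Then $\mc F^\sharp\cong\mathbf R\sHom(\mc D,\omega^\bullet_X)$, and Grothendieck duality gives
\[
\Ext^i_X(\HH_{X/E},\mc F^\sharp)\cong\Ext^i_X(\HH_{X/E}\otL\mc D,\omega^\bullet_X)\cong H^{-i}(X,\HH_{X/E}\otL\mc D)^*.
\]
Embed $W$ equivariantly in a projective space $P$. As $\omega_E$ is trivial, $\omega_{P^\sharp}\cong(\omega_P)^\sharp$. So the finitely many nonzero cohomology sheaves of $\mc D$ have the form $\mc G^\sharp$, where $\mc G=\sExt^j_P(\mc F,\omega_P)$ is an equivariant coherent sheaf on $W$.

It remains to see that $H^\bullet(X,\HH_{X/E}\otL\mc G^\sharp)$ is finite dimensional. Consider the spectral sequence
\[
H^p(X,\mc H_n(\mc G)^\sharp)\Longrightarrow H^{p-n}(X,\HH_{X/E}\otL\mc G^\sharp),
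\]
which converges because $0\le p\le\dim X$. Its terms are finite dimensional. They vanish for $n\gg0$ by Proposition \ref{prop:weightzero} and Lemma \ref{lem:acyclic}.
\end{proof}

\begin{remark}
If $Z$ is a hypersurface in $\PP^n$, then $W(Z)$ is the strict transform of a hypersurface in $\PP^{n+1}$ under blow-ups with smooth invariant centres. Thus the singularities of any hypersurface considered in \cite{LL} occur on a divisor in a smooth projective variety whose Hochschild cohomology is finite dimensional.
\end{remark}

We need two operations that preserve finite dimensionality.

\begin{lemma}\label{lem:preserve}
\leavevmode
\begin{enumerate}
\item Let $\widehat W\to W(Z)$ be a smooth equivariant morphism of projective $\Gm$-schemes. Then $HH^\bullet(\widehat W^\sharp)$ is finite dimensional.
\item For a projective scheme $X$, finite dimensionality of $HH^\bullet(X)$ depends only on an open neighbourhood of the singular locus. In particular, it is preserved by blowing up a smooth closed subscheme of $X$ contained in the smooth locus.
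\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi\colon Y=\widehat W^\sharp\to X=W(Z)^\sharp$ be the induced morphism. The complex $\wedge^q\LL_Y$ has a filtration with quotients $\pi^*\wedge^{q-a}\LL_X\ot\Omega^a_{Y/X}$. By adjunction,
\[
\dim HH^\bullet(Y)\le\sum_{a,j}\dim HH^\bullet(X,R^j\pi_*\wedge^a\mc T_{Y/X}).
\]
The sum has finitely many nonzero terms, and each coefficient sheaf is of the form $\mc F^\sharp$. So Theorem \ref{thm:finite} applies.

(2) Let $\mc C=\mathbf R\sHom(\HH_X,\mc O_X)$ and $e\ge\dim X$. The truncation $\tau_{\le e}\mc C$ is bounded with coherent cohomology, so its hypercohomology is finite dimensional. By the HKR theorem, $\tau_{>e}\mc C$ is supported on the singular locus. Its hypercohomology can thus be computed on any open neighbourhood of that locus.
\end{proof}

\begin{remark}\label{rem:isolated}
If $x$ is an isolated singular point of $X$, the stalk of $\tau_{>e}\mc C$ at $x$ is a direct summand of its hypercohomology. This summand is infinite dimensional by \cite{AI}. Hence the smooth factor in Theorems \ref{thm:main} and \ref{thm:all} cannot be dispensed with.
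\end{remark}

\subsection{Making all deformations locally trivial}\label{subsec:rigid}

Let $\DD=\Spec k[\ep]/(\ep^2)$. Deformations are flat over $\DD$ and are marked by a prime, and morphisms between them are over $\DD$. Such a morphism is smooth, or a closed immersion, as soon as its reduction is. We use the following standard facts; compare \cite{Ho}.

\begin{enumerate}
\item[(D1)] Let $f\colon Y\to X$ be proper with $f_*\mc O_Y=\mc O_X$ and $R^1f_*\mc O_Y=0$. A deformation $Y'$ induces a deformation $X'=(X,f_*\mc O_{Y'})$ and a morphism $Y'\to X'$.
\item[(D2)] Let $C\subset M$ be a closed immersion of codimension $\ge2$ between schemes smooth over $Q$, and let $\sigma\colon\widetilde M\to M$ be the blow-up. Given a deformation $Q'$, every smooth lifting $\widetilde M'\to Q'$ is the blow-up of $M'$ along a lifting $C'$ of $C$, smooth over $Q'$.
\item[(D3)] If $Y'\to X'$ is smooth and $X'$ is locally trivial, then $Y'$ is locally trivial.
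\end{enumerate}
For (D1), push forward $0\to\mc O_Y\to\mc O_{Y'}\to\mc O_Y\to0$. Fact (D2) follows from $\mathbf R\sigma_*\mc T_{\widetilde M/Q}=\ker(\mc T_{M/Q}\to\mc N_{C/M})$, since the two sides govern the liftings of $\widetilde M$ and of the pair $(M,C)$. Fact (D3) is the local uniqueness of smooth liftings.

The next lemma is the first order form of von Staudt's algebra of points.

\begin{lemma}\label{lem:staudt}
Let $N\ge2$ and let $\Sigma\subset\PP^N(\Qb)$ be finite. There is a finite set $\Sigma^+$ with $\Sigma\subseteq\Sigma^+\subset\PP^N(\Qb)$ having the following property. Suppose that the points $p\in\Sigma^+$ are lifted to $\DD$-points $p'$ so that collinear triples remain collinear. Then, after an automorphism of $\PP^N\times\DD$ lifting the identity, $p'$ is constant for all $p\in\Sigma$.
\end{lemma}

\begin{proof}
We include the standard projective frame in $\Sigma^+$ and use the automorphism to make its lifting constant. A lifting of $p$ is a tangent vector at $p$. Constancy of the frame and collinearity of a triple are homogeneous linear equations, each in finitely many of these vectors. A linear form in finitely many unknowns which vanishes on all solutions of such a system is a combination of finitely many of the equations. It therefore suffices to prove that if \emph{all} points of $\PP^N(\Qb)$ are lifted subject to these equations, then all liftings are constant.

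If $p_0,\dots,p_m$ are independent, every point of their span lifts into the span of $p'_0,\dots,p'_m$. This follows by induction on $m$, using the lines through $p_m$. Hence a point is constant if it is an intersection of subspaces spanned by constant points. In particular, the standard frame of each coordinate plane is constant.

In affine coordinates on such a plane, $(a,0)$ lifts to $(\varphi(a),0)$ for a map $\varphi\colon\Qb\to k[\ep]$ lifting the inclusion. The classical ruler constructions of $a+b$ and $ab$ from the frame only join distinct points and intersect distinct lines. They remain valid over $k[\ep]$, and show that $\varphi$ is a ring homomorphism. As $\Qb$ has no nonzero derivations into $k$, we get $\varphi(a)=a$. So all points on coordinate lines are constant. Finally, every point is an intersection of hyperplanes $x_i=ax_j$, and these are spanned by points on coordinate lines.
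\end{proof}

Let $Z$ be a reduced projective scheme defined over $\Qb$. Construct $W=W(Z)$ over $\Qb$ and put $X_0=W^\sharp$. We modify $X_0$ in two stages.

Compose an equivariant projective embedding of $W$ with a Veronese embedding of large degree. This gives a projective space $P$ with a linear $\Gm$-action and a scheme-theoretic equality
\begin{equation}\label{eq:intersection}
W=S_1\cap S_2\subset P,
\end{equation}
where $S_1$ is the Veronese variety and $S_2$ is the linear span of $W$. Both are smooth, invariant, of positive dimension and defined over $\Qb$. After enlarging $P$ we may assume that $S_1,S_2\ne P$. Choose distinct points $c_1,c_2\in\PP^1$, and let $\Gamma\subset W\times P$ be the graph of the embedding. Blow up $W\times P\times\PP^1$ along $\Gamma\times\PP^1$, and then along the two disjoint strict transforms of $W\times S_a\times\{c_a\}$, $a=1,2$. All centres are invariant and smooth over $W$. So the result $\widehat W$ is a projective $\Gm$-scheme, smooth over $W$. Put
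\[
Y=\widehat W^\sharp,\qquad\mc P=(W\times P)^\sharp,\qquad\mc S_a=(W\times S_a)^\sharp.
\]
We have morphisms $Y\to\mc P\to X_0$, and $\Gamma$ defines a section $w\colon X_0\to\mc S_1\cap\mc S_2\subset\mc P$. Let $D_1,D_2\subset Y$ be the exceptional divisors of the second blow-up.

The second stage is not equivariant. Choose a finite set $\Sigma\subset P(\Qb)$ such that, for $a=1,2$, no nonzero section of the normal bundle $\mc N_{S_a/P}$ vanishes at all points of $\Sigma\cap S_a$. Let $\Sigma^+$ be as in Lemma \ref{lem:staudt}. Identify one fibre of $X_0\to E$ with $W$, and pick a smooth point $x\in W\setminus\Sigma^+$. The fibre $Y_x$ is an iterated blow-up of $P\times\PP^1$ and lies in the smooth locus of $Y$.

For $p\in\Sigma^+$, let $\gamma_p\subset Y_x$ be the strict transform of $\{p\}\times\PP^1$. These are disjoint smooth rational curves. If $p\in S_a$, then $\gamma_p$ meets $D_a$ transversally in one point. Blow up $Y$ along the curves $\gamma_p$, with exceptional divisors $D_p$. For the lines $\ell$ joining two points of $\Sigma^+$, choose distinct points $c_\ell\in\PP^1\setminus\{c_1,c_2\}$. Let $\gamma_\ell$ be the strict transform of the curve $\ell\times\{c_\ell\}$ over $x$. The $\gamma_\ell$ are again disjoint smooth rational curves, and $\gamma_\ell$ meets $D_p$ transversally in one point whenever $p\in\ell$. Let $X$ be the blow-up along all $\gamma_\ell$.

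\begin{proposition}\label{prop:trivial}
Every first order deformation $X'$ of $X$ is locally trivial.
\end{proposition}

\begin{proof}
\emph{Step 1: the data lift.} By (D1), and by (D2) applied on the smooth locus, $X'$ is obtained from a deformation $Y'$ of $Y$ by blowing up liftings $\gamma'_p$ and then liftings $\gamma'_\ell$. Let $\widetilde{\mc P}$ be the blow-up of $\mc P$ along $w$, and let $\widetilde{\mc S}_a$ be the strict transform of $\mc S_a$. By (D1) we obtain morphisms
\[
Y'\To(\widetilde{\mc P}\times\PP^1)'\To\widetilde{\mc P}'\To\mc P'\To X'_0
\]
of schemes smooth over $X'_0$. By (D2), the first one is the blow-up along liftings $\widetilde{\mc S}'_a$ of $\widetilde{\mc S}_a\times\{c_a\}$, and the third one is the blow-up along a section $w'$ lifting $w$. Applying (D1) to $\widetilde{\mc S}_a\to\mc S_a$, we see that $\widetilde{\mc S}'_a$ maps to a closed subscheme $\mc S'_a\subset\mc P'$ which lifts $\mc S_a$ and is smooth over $X'_0$. The exceptional divisors give liftings $D'_a$ and $D'_p$, and $D'_a$ maps into $\mc S'_a$.

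The exceptional divisor of $\widetilde{\mc P}'$ pulls back to a Cartier divisor on $\widetilde{\mc S}'_a$. This divisor lifts a projective bundle over $X_0$, so it is smooth and surjective over $X'_0$. Its morphism to $\mc P'$ factors both through $w'$ and through $\mc S'_a$. Hence
\begin{equation}\label{eq:incidence}
w'\colon X'_0\To\mc S'_1\cap\mc S'_2.
\end{equation}

\emph{Step 2: a constant class.} The first order deformations of the triple $(P,S_1,S_2)$ are classified by the finite dimensional $\Gm$-representation
\[
K=\operatorname{coker}\bigl(H^0(P,\mc T_P)\To H^0(S_1,\mc N_{S_1/P})\oplus H^0(S_2,\mc N_{S_2/P})\bigr).
\]
Let $U\subseteq X_0$ be an affine open set lying over an open set of $E$ on which $\mc L$ has been trivialized, and let $U'\subseteq X'_0$ be the corresponding open set. Since $H^1(P,\mc T_P)=0$, the trivialization of $\mc P$ over $U$ extends to an isomorphism $\mc P'|_{U'}\cong U'\times P$. Then $\mc S'_a$ differs from $U'\times S_a$ by an element of $H^0(S_a,\mc N_{S_a/P})\ot\mc O(U)$. The resulting class $\kappa_U\in K\ot\mc O(U)$ does not depend on the extension.

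A change of trivialization of $\mc L$ is given by a unit. This unit lifts to $U'$ and acts on $U'\times P$ preserving $U'\times S_a$. So $\kappa_U$ changes by the action of the unit on $K$. The $\kappa_U$ therefore glue to a section $\kappa$ of $(K\ot\mc O_W)^\sharp$. As $W$ is reduced and connected, $H^0(W,\mc O_W)=k$, and \eqref{eq:direct} gives
\[
H^0(X_0,(K\ot\mc O_W)^\sharp)=K_0.
\]
In particular, $\kappa=0$ as soon as $\kappa(x)=0$.

\emph{Step 3: the class vanishes.} The curve $\gamma'_p$ has $H^0(\gamma'_p,\mc O)=k[\ep]$ and is mapped to a single point of $\mc P'$. So it maps through a $\DD$-point $p'$ lifting $p$. If $p\in S_a$, then $\gamma'_p\cap D'_a\cong\DD$ by transversality, whence $p'\in\mc S'_a$.

Similarly, $\gamma'_\ell$ lies over a $\DD$-point of $X'_0$, and it embeds in the corresponding fibre of $\mc P'$ as a line $\ell'$ lifting $\ell$. If $p\in\ell$, then $\gamma'_\ell\cap D'_p\cong\DD$, whence $p'\in\ell'$. Any two points of $\Sigma^+$ lie on one of the lines $\ell$. It follows that all the $p'$ lie over the same $\DD$-point $x'$ of $X'_0$, and that collinear triples remain collinear.

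By Lemma \ref{lem:staudt} we can identify the fibre of $\mc P'$ over $x'$ with $P\times\DD$ in such a way that $p'$ is constant for $p\in\Sigma$. The fibre of $\mc S'_a$ is then given by a normal field vanishing on $\Sigma\cap S_a$. By the choice of $\Sigma$ this field is zero. Thus $\kappa(x)=0$, and so $\kappa=0$.

\emph{Step 4: conclusion.} Since $\kappa_U=0$, we can choose the isomorphism in Step 2 so that $\mc S'_a|_{U'}=U'\times S_a$ for $a=1,2$. By \eqref{eq:intersection} and \eqref{eq:incidence}, the section $w'$ gives a morphism $U'\to W\times\DD$. It lifts the smooth projection $U\to W$, so it is smooth. By (D3), $X'_0$ is locally trivial, and hence so is $Y'$. Near the singular locus $X'$ coincides with $Y'$, and on the smooth locus every deformation is locally trivial.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

It remains to see that local triviality forces the singularities to be arithmetic. This is a variant of the usual argument that rigid objects are defined over $\Qb$.

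\begin{proposition}\label{prop:necessary}
If every first order deformation of a scheme $X$ is locally trivial, then $(X,x)$ is arithmetic for every closed point $x$.
\end{proposition}

\begin{proof}
Write an affine neighbourhood of $x$ as $\Spec(B\ot_Ak)$, where $A\subset k$ is a finitely generated $\Qb$-algebra and $B=A[y_1,\dots,y_n]/(f_1,\dots,f_r)$. After localizing, $A$ is \'etale over a polynomial ring $\Qb[s_1,\dots,s_e]$. Extend $\pl_i=\pl/\pl s_i$ to a derivation of $A$ and then of $k$.

The base change of $X$ along $k\to k[\ep]$, $a\mapsto a+\ep\,\pl_ia$, is a first order deformation. It is locally trivial, hence trivial on affine open sets. This means that the linear system
\[
\pl_if_j+\sum_lb_l\frac{\pl f_j}{\pl y_l}=0,\qquad j=1,\dots,r,
\]
where $\pl_i$ acts on the coefficients of $f_j$, has a solution $(b_l)$ in $B\ot_Ak$. It then has one in $B\ot_A\operatorname{Frac}(A)$, and after a further localization of $A$, in $B$. So each $\pl_i$ extends to a derivation of $B$.

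Let $\mc X=\Spec(B\ot_{\Qb}k)$. Near $x$, the scheme $X$ is the closed subscheme of $\mc X$ defined by the functions $u_i=s_i\ot1-1\ot s_i$. The $\pl_i$ give $k$-linear derivations on $\mc X$ with $\pl_iu_j=\delta_{ij}$. By Zariski's lemma \cite[Thm.\ 2]{Li}, such derivations yield an isomorphism
\[
\widehat{\mc O}_{\mc X,x}\cong\widehat{\mc O}_{X,x}[[u_1,\dots,u_e]]
\]
of $k$-algebras. By \cite[Cor.\ 2.6]{Ar}, pointed schemes with isomorphic complete local rings have a common \'etale neighbourhood. Hence $(\mc X,x)$ is equivalent to $(X\times\mathbb A^e,(x,0))$, and thus to $(X,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every singularity occurs on a projective scheme $Z$, so (1) follows from Theorem \ref{thm:finite}.

In (2), the implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) is Proposition \ref{prop:necessary}. Assume (a). Taking the closure of a reduced affine neighbourhood, we find a reduced projective scheme $Z$, defined over $\Qb$, on which the singularity occurs. Let $X_0$, $Y$ and $X$ be as in \S\ref{subsec:rigid}. They are reduced, and integral if $Z$ is. The singularity occurs on $X_0$ by Theorem \ref{thm:finite}(1). It occurs on $Y$ because $Y\to X_0$ is smooth and surjective, and on $X$ because $X\to Y$ is an isomorphism near the singular locus. By Lemma \ref{lem:preserve}, $HH^\bullet(X)$ is finite dimensional. By Proposition \ref{prop:trivial}, HKR holds for $X$ in degree $2$.
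\end{proof}

\begin{example}
Consider the four lines $y_1y_2(y_1-y_2)(y_1-\lambda y_2)=0$ at the origin, with $\lambda\ne0,1$. For every $\lambda$ this singularity occurs on a projective scheme satisfying HKR in all large degrees. If $\lambda$ is algebraic, degree $2$ can be added. If $\lambda$ is transcendental it cannot. Indeed, a derivation of $k$ which does not kill $\lambda$ deforms any scheme carrying this singularity, and the deformation changes the cross-ratio.
\end{example}

\subsection{Examples satisfying HKR in all degrees}\label{subsec:examples}

\begin{proposition}\label{prop:all}
Let $W$ be a projective $T$-scheme such that
\[
H^\bullet\bigl(W,\sExt^j(\wedge^q\LL_W,\mc O_W)\bigr)_0=0\qquad\text{for all }j\ge1,\ q\ge0.
\]
Then HKR holds in all degrees for $X=W^\sharp$.
\end{proposition}

\begin{proof}
The filtration \eqref{eq:filtration} splits locally. By \eqref{eq:ext}, the sheaf $\sExt^j(\wedge^q\LL_X,\mc O_X)$ is therefore an iterated extension of sheaves $\sExt^j(\wedge^{q-a}\LL_W,\mc O_W)^\sharp$. For $j\ge1$ it has no cohomology, by Lemma \ref{lem:acyclic}. So the edge maps $H^p(X,\mc T^q_X)\to\Ext^p_X(\wedge^q\LL_X,\mc O_X)$ are bijective.
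\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(1) Embed the toric variety in an affine space by monomials. Let $W$ be its projective closure, with the action of the dense torus $T$. The standard affine charts of $W$ and their intersections are spectra of monoid algebras. By Lemma \ref{lem:special}(1), the corresponding \v Cech complex of $\sExt^j(\wedge^q\LL_W,\mc O_W)$ is zero in weight zero for $j\ge1$. So Proposition \ref{prop:all} applies.

(2) Take the closure of $\{G=0\}$ in $\PP^n$, with the $\Gm$-action given by the weights. Resolve its singularities at infinity equivariantly \cite{BM}, and call the result $W$. For $j\ge1$ the sheaves $\sExt^j(\wedge^q\LL_W,\mc O_W)$ are supported at the origin. Their sections have no weight zero part by Lemma \ref{lem:special}(2), and Proposition \ref{prop:all} applies again.

In both cases $W^\sharp$ is locally the product of $W$ and a smooth variety, so it carries the required singularity.
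\end{proof}

\begin{example}\label{ex:quadric}
The Jacobian algebra of a simple (ADE) singularity is concentrated in degrees less than $d$. In particular we may take for $W$ the quadric cone in $\PP^3$. Then $W^\sharp$ is a normal divisor in a $\PP^3$-bundle over $E$, with $A_1$ singularities along a section, and HKR holds for it in all degrees. By Remark \ref{rem:isolated}, there is no singular normal example of smaller dimension.
\end{example}

\begin{example}
Let $G=y_1^{a_1}+\dots+y_n^{a_n}$ with pairwise coprime exponents $a_i\ge2$. The Jacobian algebra is spanned by the monomials $\prod y_i^{b_i}$ with $0\le b_i\le a_i-2$, and $\sum b_i/a_i$ is an integer only if all $b_i$ vanish. So HKR in all degrees is compatible with hypersurface singularities of arbitrarily large multiplicity. The toric examples show that it does not force $X$ to be a local complete intersection, or even Cohen--Macaulay.
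\end{example}

By Proposition \ref{prop:necessary}, HKR in all degrees forces the singularities to be arithmetic. For a general arithmetic singularity, Theorem \ref{thm:main} leaves finitely many degrees $i\ge3$ undecided, and we do not know how to control them.

\medskip
\textbf{Question:} Does every arithmetic singularity occur on a projective scheme for which HKR holds in all degrees?

\end{document}
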